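\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\parag}[1]{\vspace{2mm}\noindent{\bf #1} }

\begin{document}

\title{Beating the Slice Rank Bound for Multiplicative Matchings in $G^{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiplicative matching in a finite group is a family of triples $(a_i,b_i,c_i)$ such that $a_ib_jc_k=1$ exactly when $i=j=k$. Its size is at most the slice rank of the group algebra over any field. Kleinberg, Sawin, Speyer and Pebody showed that this bound has the correct exponential growth rate for $G^n$ when $G$ is cyclic of prime power order. We prove that this fails for general finite groups. If $G$ is the dihedral group of order $12$, matchings in $G^n$ have size at most $(10.72)^n$, while over every field the slice rank eventually exceeds $(11.02)^n$. For other groups the ratio of the two growth rates is arbitrarily large. We also determine the growth rate of matchings for every dihedral $2$-group, and there the slice rank bound is sharp.
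\end{abstract}

\section{Introduction}

A \emph{multiplicative matching} in a finite group $G$ is a family of triples $(a_i,b_i,c_i)\in G^3$ such that $a_ib_jc_k=1$ if and only if $i=j=k$. In abelian groups these are also called tricolored sum-free sets. Write $M(G)$ for the largest size of such a family. A product of matchings is a matching, so the limit
$$\kappa(G):=\lim_{n\to\infty}M(G^n)^{1/n}=\sup_{n}M(G^n)^{1/n}$$
exists.

Exponential upper bounds for $M(G^n)$ originate in the work of Croot, Lev and Pach \cite{CLP} and of Ellenberg and Gijswijt \cite{EG}. In the formulations of Tao \cite{Tao} and Petrov \cite{Petrov}, the method says that $M(G)\leqslant \sr K[G]$ for every field $K$. Here the \emph{slice rank} $\sr K[G]$ is the least value of $\codim X+\codim Y+\codim Z$ over subspaces $X,Y,Z\subset K[G]$ such that the coefficient of $1$ in $xyz$ vanishes for all $x\in X$, $y\in Y$, $z\in Z$. Consequently
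\begin{equation}\label{basic}
\kappa(G)\leqslant\sigma(G):=\inf_K\ \liminf_{n\to\infty}\ \left(\sr K[G^n]\right)^{1/n}.
\end{equation}
For the cyclic group $C_q$ of prime power order, it was shown in \cite{BCCGNSU} (see also \cite{Petrov}) that $\sigma(C_q)\leqslant\kappa_q$, where
$$\kappa_q:=\min_{x>0}\ x^{-(q-1)/3}(1+x+\dots+x^{q-1}).$$
Thus $\kappa_1=1$, $\kappa_2\approx1.8899$ and $\kappa_3\approx2.7551$. By \cite[Section 4]{BCCGNSU},
\begin{equation}\label{monotone}
\frac{\kappa_q}{q}\ \text{ decreases to }\ J:=\min_{c>0}\frac{e^{c/3}(1-e^{-c})}{c}\approx 0.8414\quad\text{as } q\to\infty.
\end{equation}
Sawin \cite{Sawin} then proved that $\sigma(G)<|G|$ for every non-trivial finite group $G$.

It is natural to ask whether \eqref{basic} is always an equality. Kleinberg, Sawin and Speyer \cite{KSS}, together with Pebody \cite{Pebody}, proved that $\kappa(C_q)=\sigma(C_q)=\kappa_q$ for prime powers $q$. For nonabelian groups, lower bounds come from the inequality $M(G)\geqslant M(N)M(G/N)$ for normal subgroups $N$ \cite[Appendix A]{BCCGU} and from a construction of Alman and Vassilevska Williams \cite{AVW}. In the other direction, Pratt \cite{Pratt} answered a question of Petrov by showing that $PSL_2(\mathbb F_p)$ has slice rank $\Omega(p^3)$ over every field, although its matchings have size $O(p^{8/3})$. That result concerns a growing sequence of simple groups. For the powers of a fixed group, the question has to our knowledge remained open.

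Our main result gives a negative answer. We write $D_m$ for the dihedral group of order $2m$.

\begin{theorem}\label{gap}
The inequality \eqref{basic} can be strict. Specifically,
$$\kappa(D_6)\leqslant 3\kappa_2^2<10.72\qquad\text{and}\qquad\sigma(D_6)\geqslant4\kappa_3>11.02.$$
Moreover, for every $t\geqslant1$ there is a finite group $G$ with
$$\kappa(G)\leqslant(0.945)^t\,|G|\qquad\text{and}\qquad\sigma(G)\geqslant0.84\,|G|.$$
\end{theorem}

Our second result is a nonabelian counterpart of the theorem of Kleinberg, Sawin, Speyer and Pebody. Put
$$P_m(x):=(1+x)(1+x+\dots+x^{m-1}),\qquad \delta_m:=\min_{x>0}\ x^{-m/3}P_m(x).$$

\begin{theorem}\label{exact}
If $m$ is a power of $2$, then $\kappa(D_m)=\sigma(D_m)=\delta_m$. In particular, $\kappa(D_4)\approx 6.872$.
\end{theorem}

The upper bound here is an instance of the method of \cite{Petrov,Sawin}. The new part is the construction. For comparison, the normal subgroup $C_4$ of $D_4$ gives only $\kappa(D_4)\geqslant\kappa_4\kappa_2\approx6.824$. Our arguments also yield the following dichotomy.

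\begin{corollary}\label{dichotomy}
Suppose that the largest Sylow subgroup of $D_m$ is a $2$-group. Then $\kappa(D_m)=\sigma(D_m)$ if and only if $m$ is a power of $2$.
\end{corollary}

\section{Hashing and Couplings}

We begin with the combinatorial tools behind all of our lower bounds. A family of triples of integer vectors is an \emph{induced matching with target $z$} if $a_i+b_j+c_k=z$ holds exactly when $i=j=k$. The first lemma is the hashing argument of Coppersmith and Winograd \cite{CW}, in essentially the form used in \cite{KSS}.

\begin{lemma}\label{hash}
Let $A,B,C\subset\{-L,\dots,L\}^d$ be sets of size $W$. Suppose that each element of each of them occurs in exactly $D\geqslant1$ solutions $(a,b,c)\in A\times B\times C$ of $a+b+c=z$. Then these solutions contain an induced matching of size at least $W\exp\left(-O_L(1+\sqrt{\log W})\right)$.
\end{lemma}

\begin{proof}
Note that $D\leqslant W$. Take a prime $p$ with $6D+2L<p\leqslant12D+4L$. By Behrend's theorem \cite{Behrend}, there is a set $S\subset\mathbb F_p$ of size $p\exp(-O(\sqrt{\log p}))$ with no non-trivial three-term progression. Choose a homomorphism $h:\mathbb Z^d\to\mathbb F_p$ and $\lambda,\mu\in\mathbb F_p$ uniformly and independently. Give $a\in A$, $b\in B$, $c\in C$ the labels
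$$h(a)+\lambda,\qquad h(b)+\mu,\qquad \tfrac12\left(h(z-c)+\lambda+\mu\right),$$
and say that a solution \emph{survives} if its three labels lie in $S$. In a solution the third label is the average of the first two, so the labels of a surviving solution are equal. Hence, for each fixed $h$, a given solution survives with probability $|S|/p^2$.

Two distinct solutions $(a,b,c)$ and $(a',b',c')$ which agree in one position differ in both other positions. If both survive, all six labels agree, so $h$ vanishes on $a-a'$ and on $b-b'$. One of these vectors is non-zero modulo $p$. Thus both survive with probability at most $|S|/p^3$.

Keep the surviving solutions which agree in no position with another surviving solution. Their expected number is at least
$$WD\cdot\frac{|S|}{p^2}\left(1-\frac{3D}p\right)\geqslant\frac{W}{2(12+4L)}\cdot\frac{|S|}{p}.$$
A solution assembled from entries of three kept solutions survives, and therefore equals each of them. So the kept solutions form an induced matching.
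\end{proof}

One consequence is the construction of Ruzsa and Szemer\'edi \cite{RS}.

\begin{lemma}\label{triangles}
For a set $E$ of size $R$ there is a set $\mathcal T\subset E^3$ of size at least $R^2\exp(-O(1+\sqrt{\log R}))$ with the following property: if $(x',y,z)$, $(x,y',z)$ and $(x,y,z')$ belong to $\mathcal T$, then these three triples coincide.
\end{lemma}

\begin{proof}
Let $e_x$, for $x\in E$, be the standard basis of $\mathbb Z^E$. Apply Lemma \ref{hash} with target $0$ to the sets $\{(0,e_y,-e_z)\}$, $\{(-e_x,0,e_z)\}$ and $\{(e_x,-e_y,0)\}$. The solutions correspond to the triples $(x,y,z)\in E^3$.
\end{proof}

Now fix $m\geqslant1$, and let $e_0,\dots,e_m$ be the standard basis of $\mathbb R^{m+1}$. Call a vector \emph{$m$-admissible} if it is a non-negative combination of the vectors
$$T(i,j,k):=e_i+e_j+e_k,\qquad i+j+k=m.$$
The \emph{mean} of a non-zero non-negative vector $f$ is $\sum if_i/\sum f_i$. Admissible vectors have mean $m/3$. We use the following partial converse, which is the case of three equal distributions in \cite[Theorem 4]{Pebody}.

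\begin{theorem}[Pebody]\label{pebody}
If $f_0\geqslant f_1\geqslant\dots\geqslant f_m\geqslant0$ and $f$ has mean $m/3$, then $f$ is $m$-admissible.
\end{theorem}

The \emph{type} of a vector in $\{0,\dots,m\}^n$ is the distribution of its entries. We write $\mathcal H(\pi)=-\sum\pi_i\log\pi_i$.

\begin{lemma}\label{types}
Let $\pi$ be an $m$-admissible probability vector, and let $n\to\infty$ through multiples of $3$. Then $\{0,\dots,m\}^n$ contains an induced matching with target $(m,\dots,m)$ and size $\exp(n\mathcal H(\pi)+o(n))$, all of whose vectors have the same type $\pi'$. This type has mean $m/3$ and tends to $\pi$.
\end{lemma}

\begin{proof}
Write $\pi$ as a convex combination of the vectors $\frac13T(i,j,k)$, and choose $n/3$ triples $(i,j,k)$ whose frequencies tend to the coefficients. Use the three cyclic shifts of each chosen triple as coordinates. This gives vectors $a,b,c$ of a common type $\pi'\to\pi$ with $a+b+c=(m,\dots,m)$.

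Let $A=B=C$ be the set of all vectors of type $\pi'$. By Stirling's formula, it has size $\exp(n\mathcal H(\pi)+o(n))$. Permutations of the coordinates act transitively on it and preserve solutions, so Lemma \ref{hash} applies.
\end{proof}

We will apply Lemma \ref{types} to distributions of the following kind. Let $P(x)=\sum_{i=0}^m c_ix^i$ have positive coefficients with $c_i=c_{m-i}$. The mean of $(c_ix^i)_i$ is $xP'(x)/P(x)$. It increases strictly with $x$, tends to $0$ as $x\to0$, and equals $m/2$ at $x=1$. Hence $x^{-m/3}P(x)$ is minimized at the unique $x\in(0,1)$ where this mean is $m/3$. At that point, the distribution $\pi_i=c_ix^i/P(x)$ satisfies
\begin{equation}\label{entropy}
\mathcal H(\pi)+\sum_i\pi_i\log c_i=\log\left(x^{-m/3}P(x)\right).
\end{equation}

\section{Subspaces with zero product and arbitrary subgroups}

This section contains our upper bounds. A trilinear form $F$ has a \emph{diagonal of size $N$} if there are vectors $u_i,v_i,w_i$, for $1\leqslant i\leqslant N$, such that $F(u_i,v_j,w_k)\ne0$ exactly when $i=j=k$. The next statement is Tao's lemma \cite{Tao} in the language of subspaces.

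\begin{lemma}\label{tao}
If $F$ has a diagonal of size $N$ and vanishes on a product of subspaces $X\times Y\times Z$, then $N\leqslant\codim X+\codim Y+\codim Z$.
\end{lemma}

\begin{proof}
Taking preimages under linear maps does not increase codimensions. So we may assume that $F(x,y,z)=\sum_{i=1}^N\gamma_ix_iy_iz_i$ on $K^N$, with all $\gamma_i\ne0$. The space $X$ projects isomorphically onto some $\dim X$ coordinates, so it contains a vector $x$ with at least $N-\codim X$ non-zero entries. The bilinear form $F(x,\cdot,\cdot)$ then has rank at least $N-\codim X$. It vanishes on $Y\times Z$, so its rank is at most $\codim Y+\codim Z$.
\end{proof}

Sawin \cite{Sawin}, extending an argument of Umans, transfers conjugation-invariant subspaces with zero product from a normal subgroup to the whole group. This bounds the slice rank of $K[G]$ itself. We need a bound which holds for matchings even when it fails for the slice rank, and so we work in a larger algebra. The argument uses the action of $G$ on cosets, much as Kr\'al', Serra and Vena \cite{KSV} use the regular action to turn solutions of an equation into triangles of a graph.

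\begin{lemma}\label{subgroup}
For every subgroup $H$ of $G$ and every field $K$,
$$M(G)\leqslant[G:H]\cdot\sr K[H].$$
Consequently $\kappa(G)\leqslant[G:H]\,\sigma(H)$.
\end{lemma}

\begin{proof}
Let $\Omega=G/H$ be the set of left cosets, with representatives $r_\omega$. Consider the $\Omega\times\Omega$ matrices with entries in $K[H]$, and let $F(U,V,W)$ be the coefficient of $1$ in the trace of $UVW$.

For $g\in G$ and $\omega\in\Omega$, let $E(g,\omega)$ be the matrix whose only non-zero entry is $r_{g\omega}^{-1}\,g\,r_\omega\in H$, in position $(g\omega,\omega)$. The product $E(g',\omega')E(g,\omega)$ equals $E(g'g,\omega)$ if $\omega'=g\omega$, and is zero otherwise. Also, the coefficient of $1$ in the trace of $E(g,\omega)$ is non-zero exactly when $g=1$.

Given a matching $(a_i,b_i,c_i)$ of size $M(G)$, put
$$U_{i,\omega}=E(a_i,b_ic_i\omega),\qquad V_{i,\omega}=E(b_i,c_i\omega),\qquad W_{i,\omega}=E(c_i,\omega).$$
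Then $F(U_{i,\omega},V_{j,\omega'},W_{k,\omega''})\neq0$ if and only if
$$a_ib_jc_k=1,\qquad c_j\omega'=c_k\omega'',\qquad b_ic_i\omega=b_jc_j\omega'.$$
The first condition says that $i=j=k$, and the other two then say that $\omega=\omega'=\omega''$. So $F$ has a diagonal of size $|\Omega|\,M(G)$.

Now take $X,Y,Z\subset K[H]$ attaining $\sr K[H]$. The form $F$ vanishes whenever the entries of $U,V,W$ lie in $X,Y,Z$, respectively. The codimensions of these three spaces of matrices add up to $|\Omega|^2\sr K[H]$. Lemma \ref{tao} gives $|\Omega|\,M(G)\leqslant|\Omega|^2\sr K[H]$. The last assertion follows by applying this to $H^n\leqslant G^n$.
\end{proof}

Next we bound the slice rank of a dihedral $2$-group. We use Petrov's degree argument \cite{Petrov}; see \cite[Section 3]{PP} for abelian $2$-groups. From now on,
$$D_m=\langle s,t\mid s^2=t^2=(st)^m=1\rangle.$$

\begin{lemma}\label{upper}
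If $m\geqslant2$ is a power of $2$, then $\sr\mathbb F_2[D_m^n]\leqslant3\delta_m^n$.
\end{lemma}

\begin{proof}
The algebra $\mathbb F_2[D_m]$ is generated by $\alpha=1+s$ and $\beta=1+t$, and $\alpha^2=\beta^2=0$. Thus $(\alpha+\beta)^m$ is the sum of the two alternating words of length $m$ in $\alpha,\beta$. Since $m/2$ is a power of $2$,
$$(\alpha+\beta)^m=\left(st+(st)^{-1}\right)^{m/2}=(st)^{m/2}+(st)^{-m/2}=0.$$
These two words are therefore equal. Multiplying on the left by $\alpha$ or by $\beta$ shows that all longer words vanish. The remaining $2m$ alternating words span the algebra, so they form a basis. Their lengths have generating function $P_m$.

Give each tensor product of $n$ basis words its total length as a degree, and let $X\subset\mathbb F_2[D_m^n]$ be spanned by those of degree greater than $mn/3$. In a product of three of them, some tensor factor has length greater than $m$. Hence $X\cdot X\cdot X=0$. For $0<x\leqslant1$, each basis element of degree at most $mn/3$ contributes at least $1$ to $x^{-mn/3}P_m(x)^n$. Therefore $\codim X\leqslant\delta_m^n$.
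\end{proof}

\section{The growth rate for dihedral $2$-groups}

In this section we prove Theorem \ref{exact}. The construction needs the vector
$$p=(1,\,2x,\,2x^2,\,\dots,\,2x^{m-1},\,x^m),$$
where $x$ minimizes $x^{-m/3}P_m(x)$. It has mean $m/3$. However, $2x>1$ in general, so Theorem \ref{pebody} does not apply to it directly.

\begin{lemma}\label{coupling}
If $m\in\{2,4\}$ or $m\geqslant8$, then $p$ is $m$-admissible.
\end{lemma}

\begin{proof}
For $m=2$ we have $x=1/2$ and $p=(1,1,1/4)$, so Theorem \ref{pebody} applies.

For $m=4$ we have $x<2/3$, because the mean at $2/3$ is $\frac45+\frac8{13}>\frac43$. Hence
$$x^4\,T(0,0,4)+2x^3\,T(0,1,3)+(x-x^3)\,T(1,1,2)+(1-2x^3-2x^4)\,T(0,2,2)$$
has non-negative coefficients. This vector agrees with $p$ in positions $0,1,3,4$. Both have mean $4/3$, so they also agree in position $2$.

Now let $m\geqslant8$. The mean at the point $e^{-c/m}$, divided by $m$, equals
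$$\frac1{m\sinh(c/m)}-\frac1{e^c-1}.$$
At $c=2$ this is at least $\frac1{8\sinh(1/4)}-\frac1{e^2-1}>0.338$. At $c=\log9$ it is less than $\frac1{\log9}-\frac18<0.331$. Therefore
\begin{equation}\label{range}
1/9<x^m<e^{-2}.
\end{equation}
Put
$$\gamma=\frac{1-2x^m-2x^{m-1}}{m-3},\qquad\varepsilon=2x^{m-4}(1-x).$$
By \eqref{range}, $x^m<x^{m-1}<e^{-7/4}<1/4$, so $\gamma>0$. Also $\gamma<\frac15\left(1-\frac49\right)=\frac19<x^{m-2}$.

Let $r$ be one third of the sum of $T(i,j,k)$ over all ordered triples with $i,j,k\geqslant2$ and $i+j+k=m$. Then $r_i=m-3-i$ for $2\leqslant i\leqslant m-3$, and the other entries of $r$ are zero. It suffices to prove that
$$f:=p-x^m\,T(0,0,m)-2x^{m-1}\,T(0,1,m-1)-\gamma\sum_{j=2}^{m-2}T(0,j,m-j)-\varepsilon r$$
is $m$-admissible. We have $f_0=f_{m-1}=f_m=0$, and
$$f_1=2x-2x^{m-1},\qquad f_i=2x^i-2\gamma-\varepsilon r_i\quad(2\leqslant i\leqslant m-2).$$
For $2\leqslant i\leqslant m-4$ we get $f_i-f_{i+1}=2x^i(1-x)-\varepsilon\geqslant0$. Also $f_{m-3}>f_{m-2}>0$. Finally,
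\begin{align*}
f_1-f_2&=2x(1-x)+(m-5)\varepsilon+2\gamma-2x^{m-1}\\
&\geqslant(m-4)\varepsilon-2x^{m-1}=2x^{m-4}\left((m-4)(1-x)-x^3\right).
\end{align*}
This is positive, since \eqref{range} gives $1-x>2x/m$, and $2(m-4)/m\geqslant1$.

Thus $(f_1,\dots,f_{m-2})$ is positive and non-increasing. The vector $f$ has mean $m/3$, because $p$ and all the subtracted vectors do. After lowering every index by $1$, it is supported on $\{0,\dots,m-3\}$ and has mean $(m-3)/3$. By Theorem \ref{pebody} the shifted vector is $(m-3)$-admissible, so $f$ is $m$-admissible.
\end{proof}

\begin{theorem}\label{construction}
If $m\in\{2,4\}$ or $m\geqslant8$, then $\kappa(D_m)\geqslant\delta_m$.
\end{theorem}

\begin{proof}
Let $\ell$ be the word length on $D_m$ with respect to $s,t$. There is a unique element $w_0$ of length $m$, and its shortest words are the two alternating words of length $m$. Every other element has a unique shortest word. Apply $\ell$ coordinatewise on $D_m^n$, and put $z=(w_0,\dots,w_0)$. It is enough to find triples such that $u_iv_jw_k=z$ exactly when $i=j=k$, since we may then replace each $w_k$ by $w_kz^{-1}$. As in the laser method \cite{CW,Strassen}, we first separate a collection of blocks and then work inside each block.

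\parag{Choosing the lengths.} Apply Lemma \ref{types} to $\pi=p/P_m(x)$, which is admissible by Lemma \ref{coupling}. Let $\mathcal M$ be the resulting induced matching, and $\pi'$ its type. The \emph{block} of $(a,b,c)\in\mathcal M$ is the set of factorizations $uvw=z$ with $(\ell(u),\ell(v),\ell(w))=(a,b,c)$.

Suppose that $u$, $v$ and $w$ are the first, second and third factors of members of three blocks, and that $uvw=z$. In every coordinate, the three lengths add up to at least $\ell(w_0)=m$. Their total over all coordinates is exactly $mn$, because $\pi'$ has mean $m/3$. Hence $\ell(u)+\ell(v)+\ell(w)=(m,\dots,m)$. Since $\mathcal M$ is an induced matching, the three blocks are the same. We may therefore choose a matching in each block separately and take the union.

\parag{Inside a block.} Fix $(a,b,c)\in\mathcal M$ and a coordinate $\nu$. Every factorization of $w_0$ with lengths $(a_\nu,b_\nu,c_\nu)$ comes from cutting one of the two alternating words of length $m$ into three pieces. If one of the lengths is $m$, there is just one factorization. Otherwise there are two, and any factor of positive length tells them apart, because the two words differ in every position.

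The number of coordinates where $a_\nu=0$ and $b_\nu,c_\nu>0$ is
$$N:=n(\pi'_0-2\pi'_m).$$
The same count holds when $b_\nu$ or $c_\nu$ is the only zero. Let $g$ be the number of coordinates where all three lengths are positive. Counting the coordinates with $0<a_\nu<m$ gives
$$g+2N=n(1-\pi'_0-\pi'_m).$$

The block is thus parametrized by $(\xi,\eta_1,\eta_2,\eta_3)$. Here $\xi\in\{0,1\}^g$ records the choices where all three factors are non-trivial, and $\eta_h\in\{0,1\}^N$ records the choices where only the $h$-th factor is trivial. The factors $u$, $v$, $w$ are injective functions of
$$(\xi,\eta_2,\eta_3),\qquad(\xi,\eta_1,\eta_3),\qquad(\xi,\eta_1,\eta_2),$$
respectively. Take $\mathcal T$ from Lemma \ref{triangles} with $E=\{0,1\}^N$, and keep the factorizations with $\xi$ arbitrary and $(\eta_1,\eta_2,\eta_3)\in\mathcal T$.

Suppose that factors $u,v,w$ of three kept factorizations satisfy $uvw=z$. Then $(u,v,w)$ lies in the block, say with parameters $(\xi,\eta_1,\eta_2,\eta_3)$. The three kept factorizations have this same $\xi$, and their remaining parameters have the form $(\eta_1',\eta_2,\eta_3)$, $(\eta_1,\eta_2',\eta_3)$ and $(\eta_1,\eta_2,\eta_3')$. By the choice of $\mathcal T$, they coincide. So each block contains a matching of size $2^{g+2N}e^{-o(n)}$.

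Altogether, for $n$ divisible by $3$,
$$\frac1n\log M(D_m^n)\geqslant\mathcal H(\pi)+(1-\pi_0-\pi_m)\log2-o(1).$$
By \eqref{entropy}, the right hand side tends to $\log\delta_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
For $m\geqslant2$, Theorem \ref{construction}, inequality \eqref{basic} and Lemma \ref{upper} give $\delta_m\leqslant\kappa(D_m)\leqslant\sigma(D_m)\leqslant\delta_m$. For $m=1$ we have $D_1=C_2$ and $\delta_1=\kappa_2$, so this is the cyclic case recalled in the introduction.
\end{proof}

\section{Groups for which the slice rank bound is not sharp}

For Theorem \ref{gap} we still need lower bounds on the slice rank which hold in every characteristic. Let $\mathcal A$ be a non-zero finite-dimensional unital $K$-algebra. Write $d(\mathcal A)$ for the largest size of a diagonal of the form $(u,v,f)\mapsto f(uv)$ on $\mathcal A\times\mathcal A\times\mathcal A^*$. The function $d$ is supermultiplicative under tensor products and superadditive under direct products. In particular, the \emph{asymptotic subrank}
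$$Q(\mathcal A):=\lim_{n\to\infty}d(\mathcal A^{\otimes n})^{1/n}$$
exists.

Every linear functional on $K[G]$ sends $y$ to the coefficient of $1$ in $yw$ for some $w\in K[G]$. Hence $M(G)\leqslant d(K[G])\leqslant\sr K[G]$, by Lemma \ref{tao}. Extending the field cannot increase the slice rank, so
\begin{equation}\label{sigmaQ}
\sigma(G)\geqslant\inf\left\{Q(K[G]):K\text{ algebraically closed}\right\}.
\end{equation}
The following properties are standard \cite{Strassen}, and we include the short proofs.

\begin{lemma}\label{Q}
We have $Q(\mathcal A\otimes\mathcal B)\geqslant Q(\mathcal A)Q(\mathcal B)$, $\ Q(\mathcal A\times\mathcal B)\geqslant Q(\mathcal A)+Q(\mathcal B)$, and $Q(\Mat_2(K))\geqslant4$.
\end{lemma}

\begin{proof}
The first inequality follows from supermultiplicativity. For the second, let $0<a<Q(\mathcal A)$ and $0<b<Q(\mathcal B)$. There is $c>0$ such that $d(\mathcal A^{\otimes j})\geqslant ca^j$ and $d(\mathcal B^{\otimes j})\geqslant cb^j$ for all $j\geqslant0$. Expanding the tensor power gives
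$$d\left((\mathcal A\times\mathcal B)^{\otimes n}\right)\geqslant c^2\sum_j\binom nja^jb^{n-j}=c^2(a+b)^n.$$

For the third, note that $\Mat_2(K)^{\otimes n}\cong\Mat_{2^n}(K)$, and take $\mathcal T$ from Lemma \ref{triangles} with $R=2^n$. To $(x,y,z)\in\mathcal T$ assign the matrix units in positions $(y,z)$ and $(z,x)$, and the functional which reads the entry in position $(y,x)$. This is a diagonal of size $4^{n-o(n)}$.
\end{proof}

\begin{lemma}\label{allfields}
Let $K$ be algebraically closed of characteristic $p$. Let $q$ be the largest power of $p$ dividing $m$, with $q=1$ if $p=0$, and put $r=m/q$. Then
$$Q(K[D_m])\geqslant\begin{cases}2r\kappa_q&\text{if }p\neq2,\\ \delta_q+2(r-1)\kappa_q&\text{if }p=2.\end{cases}$$
\end{lemma}

\begin{proof}
The rotation subgroup of $D_m$ is $C_q\times C_r$. The algebra $K[C_r]$ has a basis of orthogonal idempotents $e_\chi$, indexed by the characters of $C_r$, and $se_\chi s=e_{\chi^{-1}}$. If $\chi=\chi^{-1}$, the central idempotent $e_\chi$ cuts out a direct factor $K[D_q]$ of $K[D_m]$. Otherwise $e_\chi$, $e_\chi s$, $se_\chi$, $e_{\chi^{-1}}$ are matrix units, and $e_\chi+e_{\chi^{-1}}$ cuts out a direct factor $\Mat_2(K)\otimes K[C_q]$. These factors exhaust $K[D_m]$. By Lemma \ref{Q} and the inequality $Q(K[C_q])\geqslant\kappa(C_q)=\kappa_q$, each factor of the second kind has asymptotic subrank at least $4\kappa_q$.

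If $p=2$, then $r$ is odd. There is one factor of the first kind, and there are $(r-1)/2$ of the second. Theorem \ref{exact} gives $Q(K[D_q])\geqslant\delta_q$, and the claim follows from Lemma \ref{Q}.

If $p\ne2$, it suffices to show that $Q(K[D_q])\geqslant2\kappa_q$, since each of the $r$ characters then contributes at least $2\kappa_q$. For $q=1$ this holds because $K[D_1]\cong K\times K$. For $q>1$, let $\rho$ generate $C_q$ and put $y=\rho-\rho^{-1}$. Since $q$ is odd, $y$ is a unit multiple of $\rho-1$, so $K[C_q]=K[y]/(y^q)$. Also $sy=-ys$. Thus the elements
$$u(i,\varepsilon):=y^i\cdot\frac{1+\varepsilon s}2,\qquad0\leqslant i<q,\quad\varepsilon=\pm1,$$
form a basis of $K[D_q]$. Let $f(k,\theta)$ be the functional which reads the coefficient of $u(q-1-k,\theta)$. It is non-zero on $u(i,\varepsilon)u(j,\eta)$ exactly when
\begin{equation}\label{quiver}
i+j+k=q-1\qquad\text{and}\qquad(-1)^j\varepsilon=\eta=\theta.
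\end{equation}

The geometric distribution on $\{0,\dots,q-1\}$ with mean $(q-1)/3$ is decreasing. By Theorem \ref{pebody}, Lemma \ref{types} and \eqref{entropy}, for $n$ divisible by $3$ there is an induced matching $\mathcal M$ in $\{0,\dots,q-1\}^n$ with target $(q-1,\dots,q-1)$ and size $\kappa_q^{\,n-o(n)}$. To $(a,b,c)\in\mathcal M$ and $\theta\in\{\pm1\}^n$ assign
$$\bigotimes_{\nu=1}^n u\left(a_\nu,(-1)^{b_\nu}\theta_\nu\right),\qquad\bigotimes_{\nu=1}^n u(b_\nu,\theta_\nu),\qquad\bigotimes_{\nu=1}^n f(c_\nu,\theta_\nu).$$
The first condition in \eqref{quiver} forces the three members of $\mathcal M$ to agree, and the second then forces the three sign vectors to agree. So this is a diagonal of size $2^n|\mathcal M|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The group $D_6$ contains $C_2^2$ with index $3$, so Lemma \ref{subgroup} gives $\kappa(D_6)\leqslant3\kappa_2^2$. Note that $\delta_2=\kappa_2^2$. By Lemma \ref{allfields}, $Q(K[D_6])$ is at least $\kappa_2^2+4\kappa_2>11.13$ in characteristic $2$, at least $4\kappa_3=11.020\ldots$ in characteristic $3$, and at least $12$ in every other characteristic. By \eqref{sigmaQ}, $\sigma(D_6)\geqslant4\kappa_3$.

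For the second assertion, take distinct odd primes $\ell_1,\dots,\ell_t$ greater than $t$, and let
$$G=D_{\ell_1}\times\dots\times D_{\ell_t}.$$
This group contains $C_2^t$, so Lemma \ref{subgroup} gives
$$\kappa(G)\leqslant(\kappa_2/2)^t\,|G|\leqslant(0.945)^t\,|G|.$$
On the other hand, $Q(K[G])\geqslant\prod_iQ(K[D_{\ell_i}])$, and we estimate each factor by Lemma \ref{allfields}. If the characteristic does not divide $|G|$, the product is at least $|G|$. In characteristic $\ell_i$, it is at least $(\kappa_{\ell_i}/\ell_i)|G|\geqslant0.84\,|G|$, by \eqref{monotone}. In characteristic $2$, it is at least
$$|G|\prod_{i=1}^t\left(1-\frac{2-\kappa_2}{2\ell_i}\right)\geqslant|G|\left(1-\frac{2-\kappa_2}2\right)>0.94\,|G|.$$
Now \eqref{sigmaQ} gives $\sigma(G)\geqslant0.84\,|G|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
Write $m=qr$, where $q$ is a power of $2$ and $r$ is odd. Theorem \ref{exact} covers $r=1$, so let $r>1$. By hypothesis, every odd prime power dividing $m$ is less than $2q$. In particular $q\geqslant2$. We claim that
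\begin{equation}\label{compare}
\delta_q<\kappa_{2q}\leqslant2\kappa_q.
\end{equation}

The second inequality is part of \eqref{monotone}. For the first, let $z\in(0,1)$ be the minimizer in the definition of $\kappa_{2q}$. The geometric distribution on $\{0,\dots,2q-1\}$ with ratio $0.65$ has mean less than $1$ if $q=2$, and less than $2$ for every $q$. This is below $(2q-1)/3$, so $z>0.65$. Taking $x=z^2$ in the definition of $\delta_q$ gives
$$\frac{\delta_q}{\kappa_{2q}}\leqslant\frac{1+z^2}{z^{1/3}(1+z)}.$$
The right hand side is less than $1$, because
$$z(1+z)^3-(1+z^2)^3=(1-z)(z^5+z^4+3z^3-1)>0\qquad\text{for }0.65<z<1.$$
This proves \eqref{compare}.

In characteristic different from $2$, Lemma \ref{allfields}, the hypothesis and \eqref{monotone} give $Q(K[D_m])\geqslant2m\cdot\kappa_{2q}/(2q)=r\kappa_{2q}$. In characteristic $2$, Lemma \ref{allfields} and \eqref{compare} give $Q(K[D_m])\geqslant\delta_q+(r-1)\kappa_{2q}$. Hence
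$$\sigma(D_m)\geqslant\delta_q+(r-1)\kappa_{2q}>r\delta_q.$$
But $D_m$ contains $D_q$ with index $r$, so $\kappa(D_m)\leqslant r\delta_q$ by Lemmas \ref{subgroup} and \ref{upper}.
\end{proof}

\section{Concluding Remarks}

We have not determined $\kappa(D_m)$ for any $m$ other than a power of $2$. Our bounds do, however, give its asymptotic value.

\begin{theorem}
As $m\to\infty$ through all integers, $\kappa(D_m)/|D_m|\to J\approx0.8414$.
\end{theorem}

\begin{proof}
Substituting $x=e^{-c/m}$ and $u=c/(2m)$, we get
$$\frac{x^{-m/3}P_m(x)}{2m}=\frac{e^{c/3}(1-e^{-c})}{c}\cdot u\coth u\geqslant J.$$
So Theorem \ref{construction} gives $\kappa(D_m)/(2m)\geqslant J$ for $m\geqslant8$. Conversely, let $q$ be the largest prime power dividing $m$. Lemma \ref{subgroup} with $H=C_q$ gives $\kappa(D_m)/(2m)\leqslant\kappa_q/q$. Since $q\to\infty$ with $m$, this tends to $J$ by \eqref{monotone}.
\end{proof}

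All of our examples with $\kappa(G)<\sigma(G)$ rely on a Sylow subgroup which is not normal. We do not know whether \eqref{basic} can be strict for an abelian group or for a $p$-group. The first cases left open are $C_6$ and the quaternion group of order $8$.

\begin{thebibliography}{99}

\bibitem{AVW} J. Alman and V. Vassilevska Williams, Limits on all known (and some unknown) approaches to matrix multiplication, \emph{Proc. FOCS 2018}; arXiv:1810.08671.

\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946), 331--332.

\bibitem{BCCGNSU} J. Blasiak, T. Church, H. Cohn, J. A. Grochow, E. Naslund, W. F. Sawin and C. Umans, On cap sets and the group-theoretic approach to matrix multiplication, \emph{Discrete Analysis} 2017:3.

\bibitem{BCCGU} J. Blasiak, T. Church, H. Cohn, J. A. Grochow and C. Umans, Which groups are amenable to proving exponent two for matrix multiplication?, arXiv:1712.02302.

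\bibitem{CW} D. Coppersmith and S. Winograd, Matrix multiplication via arithmetic progressions, \emph{J. Symbolic Comput.} 9 (1990), 251--280.

\bibitem{CLP} E. Croot, V. F. Lev and P. P. Pach, Progression-free sets in $\mathbb Z_4^n$ are exponentially small, \emph{Ann. of Math.} 185 (2017), 331--337.

\bibitem{EG} J. S. Ellenberg and D. Gijswijt, On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression, \emph{Ann. of Math.} 185 (2017), 339--343.

\bibitem{KSS} R. Kleinberg, W. Sawin and D. E. Speyer, The growth rate of tri-colored sum-free sets, \emph{Discrete Analysis} 2018:12.

\bibitem{KSV} D. Kr\'al', O. Serra and L. Vena, A combinatorial proof of the removal lemma for groups, \emph{J. Combin. Theory Ser. A} 116 (2009), 971--978.

\bibitem{Pebody} L. Pebody, Proof of a conjecture of Kleinberg--Sawin--Speyer, \emph{Discrete Analysis} 2018:13.

\bibitem{Petrov} F. Petrov, Combinatorial results implied by many zero divisors in a group ring, arXiv:1606.03256.

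\bibitem{PP} F. Petrov and C. Pohoata, Improved bounds for progression-free sets in $C_8^n$, arXiv preprint, 2018.

\bibitem{Pratt} K. Pratt, A note on slice rank and matchings in groups, arXiv:2210.05488.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, \emph{Colloq. Math. Soc. J\'anos Bolyai} 18 (1978), 939--945.

\bibitem{Sawin} W. Sawin, Bounds for matchings in nonabelian groups, \emph{Electron. J. Combin.} 25(4) (2018), \#P4.23.

\bibitem{Strassen} V. Strassen, Degeneration and complexity of bilinear maps: some asymptotic spectra, \emph{J. Reine Angew. Math.} 413 (1991), 127--180.

\bibitem{Tao} T. Tao, A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound, blog post, May 18, 2016.

\end{thebibliography}

\end{document}
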